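\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cF{{\mathcal{F}}}
\def\cL{{\mathcal{L}}}
\def\cR{{\mathcal{R}}}
\def\bbC{\mathbb{C}}
\def\bbF{\mathbb{F}}
\def\bbT{\mathbb{T}}
\def\bbZ{\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ad{\mathrm{Ad}}
\def\Vect{\mathrm{Vec}}
\def\Aff{\mathrm{Aff}}

\title{The near-group dichotomy from a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Gannon proved that a near-group C$^*$-category of type $G+n'$, with $G$ cyclic, has $n'$ equal to $|G|-1$ or divisible by $|G|$. We give a short proof. If $\rho$ is the non-invertible simple object, then $G$ acts on each space $\Hom(\rho,\rho\otimes X)$, and the trace of any non-identity element is a character of the fusion ring. The dichotomy follows from orthogonality of characters of $G$. The argument needs neither duals nor unitarity, and works for every abelian $G$. We recover all parts of their theorem, and the classification of the categories in which $|G|$ does not divide $n'$.
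\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Several subfactors of small index, among them $E_6$ and the Izumi-Xu subfactor $2221$, have an even part in which just one simple object fails to be invertible \cite{iz1}. Following Siehler \cite{Sie}, such fusion categories are called \textit{near-group}. Let $G$ be a finite abelian group of order $n$, written additively. A fusion category over $\bbC$ has \textit{type $G+n'$} if its simple objects are $\alpha_g$ ($g\in G$) and $\rho$, with $\alpha_0$ the unit and
\begin{equation}\label{fus}
\alpha_g\alpha_h\cong\alpha_{g+h}\,,\qquad \alpha_g\rho\cong\rho\cong\rho\alpha_g\,,\qquad \rho^2\cong\bigoplus_g\alpha_g\oplus n'\rho\,.
\end{equation}
Here and below $XY$ means $X\otimes Y$. We write $\delta$ for the positive root of
\begin{equation}\label{delta}
\delta^2=n'\delta+n\,,
\end{equation}
so $\delta>n'$. As in \cite{EG}, a \textit{C$^*$-category} is one realised by endomorphisms of an infinite factor, and equivalence means equivalence of fusion categories.

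The familiar examples are of two kinds. The Tambara-Yamagami categories \cite{TY} have $n'=0$, and the two subfactors above have $n'=n$. On the other hand, the representation category Mod$(\Aff_1(\bbF_q))$ of the affine group $\bbF_q\rtimes\bbF_q^\times$ has $n=q-1$ and $n'=n-1$. The classification of Evans and Gannon \cite{EG} rests on their Theorem 2, which says that these are the only two patterns. That theorem, with its consequence \cite[Proposition 5]{EG}, is our subject.

\medskip\noindent\textbf{Main Theorem.} \textit{Let $\cC$ be a fusion category of type $G+n'$, where $G$ is abelian of order $n$.}

\smallskip\noindent\textbf{(a)} \textit{Either $n'=n-1$ or $n$ divides $n'$.}

\smallskip\noindent\textbf{(b)} \textit{If $n'=n-1$, then $G$ is cyclic and $q=n+1$ is a prime power. For each prime power $q$ the only such $\cC$ is} Mod$(\Aff_1(\bbF_q))$\textit{, except that for $n=1,2,3,7$ there are respectively $1,2,1,1$ others. All of them are $C^*$-categories.}\medskip

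In \cite{EG}, part (a) is proved for C$^*$-categories with $H^2(G;\bbT)=1$, by putting $\rho$ into a normal form on a Cuntz algebra and comparing coefficients in the Cuntz relations. The shortest proof we know is that of Izumi \cite[Section 3]{iz2}, who removes the hypothesis on $H^2$ and also treats nonabelian $G$. Both proofs realise $\cC$ on a factor, normalise a family of intertwiners, and use the conjugate equations for $\rho$ to compute the character of $G$ on $\Hom(\rho,\rho^2)$. Without unitarity, (a) is known by combining two longer arguments. Siehler \cite{Sie} analyses the pentagon equations when $n'<n$. Nikshych and Ostrik \cite[Appendix A]{Ost} use the Drinfeld centre of a pseudo-unitary Galois conjugate when $\delta$ is irrational.

We compute the same character from semisimplicity alone. The group $G$ acts on $\Hom(\rho,\rho X)$ for every object $X$, with no normalisation needed. The space $\Hom(\rho,\rho XY)$ splits into summands labelled by the simple objects, and a nonzero $g$ moves every summand except the one labelled by $\rho$. So the trace of $g$ is multiplicative in $X$. It therefore satisfies the fusion rules \eqref{fus}, and these determine it.

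The action on $\Hom(\rho,\rho^2)$, and its character in the C$^*$ case, are already in \cite{EG,iz2}. What we have not found in the literature is the multiplicativity, and the proof of (a) that it gives. A similar idea occurs for conformal blocks, where traces of diagram automorphisms obey factorisation rules \cite{Hong}.

Lemma 1 is the multiplicativity and Theorem 1 is the dichotomy. Their proofs, in Subsections 2.1 and 2.2, quote nothing beyond the character theory of finite groups. Theorem 2 translates Theorem 1 into the numerical invariants of \cite{EG}, and so gives all three parts of their Theorem 2. Theorem 3 is part (b) above. Its proof follows the method of Etingof, Gelaki and Ostrik \cite{EGO}, who assume that $G$ is cyclic. Theorem 1 lets us drop that assumption, so the analysis of associators in \cite{Sie} and \cite[Subsection 2.3]{EG} is not needed. We do not revisit the other topics of \cite{EG}: the polynomial equations, their solutions when $n$ divides $n'$ (for $n'=0$ see \cite{TY}), and the doubles.

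\section{The near-group systems}

\subsection{The traces}

Let $\cC$ be of type $G+n'$. We may take $\cC$ to be strict. For any object $X$ put
$$V(X)=\Hom(\rho,\rho X)\,.$$
Thus $V(\alpha_h)$ is a line and $V(\rho)$ has dimension $n'$. Choose isomorphisms $\lambda_g:\alpha_g\rho\rightarrow\rho$, and for $f\in V(X)$ define
\begin{equation}\label{act}
g.f=(\lambda_g\otimes 1_X)\,(1_{\alpha_g}\otimes f)\,\lambda_g^{-1}\in V(X)\,.
\end{equation}
Since $\rho$ is simple, $\lambda_g$ is unique up to a scalar, and that scalar cancels in \eqref{act}. So $g.f$ depends neither on $\lambda_g$ nor on the object $\alpha_g$ chosen in its isomorphism class. Computing $(g+h).f$ with the object $\alpha_g\alpha_h$ and the isomorphism $\lambda_g(1_{\alpha_g}\otimes\lambda_h)$ gives $(g+h).f=g.(h.f)$. Also $0.f=f$. Hence $V(X)$ is a representation of $G$.

The maps $V(X)\rightarrow V(X')$ induced by morphisms $X\rightarrow X'$ commute with \eqref{act}. Therefore
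$$t_g(X)=\mathrm{Tr}\,(g\,|\,V(X))$$
depends only on the isomorphism class of $X$, and is additive in $X$. The space $V(\alpha_0)=\bbC 1_\rho$ is fixed by $G$, so $t_g(\alpha_0)=1$.

\medskip\noindent\textbf{Lemma 1.} \textit{If $g\ne0$, then $t_g(XY)=t_g(X)\,t_g(Y)$ for all objects $X,Y$.}

\medskip\noindent\textit{Proof.} Decomposing $\rho X$ into simple objects $\xi$ gives an isomorphism
$$\bigoplus_\xi\Hom(\xi,\rho X)\otimes\Hom(\rho,\xi Y)\rightarrow V(XY)\,,\qquad f\otimes f'\mapsto(f\otimes1_Y)f'\,.$$
Let $W_\xi$ be the image of the $\xi$-summand. By \eqref{act}, $g$ sends $(f\otimes1_Y)f'$ to $(f_1\otimes1_Y)f_1'$, where
$$f_1=(\lambda_g\otimes1_X)(1_{\alpha_g}\otimes f):\alpha_g\xi\rightarrow\rho X\,,\qquad f_1'=(1_{\alpha_g}\otimes f')\lambda_g^{-1}:\rho\rightarrow\alpha_g\xi Y\,.$$
So $g$ maps $W_\xi$ into $W_{\alpha_g\xi}$. As $g\neq0$, the only simple $\xi$ with $\alpha_g\xi\cong\xi$ is $\rho$, and so only $W_\rho$ contributes to the trace. For $\xi=\rho$ we have $f_1=(g.f)\lambda_g$ and $(\lambda_g\otimes1_Y)f_1'=g.f'$. Thus $W_\rho\cong V(X)\otimes V(Y)$ as a representation of $G$.\qquad\textit{QED to Lemma 1}

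\subsection{The dichotomy}

Define $\langle h,g\rangle=\overline{t_g(\alpha_h)}$; the complex conjugate is there to match \cite{EG}. This is a character in $g$ because $V(\alpha_h)$ is one-dimensional, and a character in $h$ by Lemma 1. So it is a pairing on $G$. It is \textit{nondegenerate} if the subgroup
$$H=\{g\in G\,|\,\langle h,g\rangle=1\ \ \forall h\in G\}$$
is $0$, or equivalently if $h\mapsto\langle h,*\rangle$ is an isomorphism from $G$ onto its character group $\widehat G$.

\medskip\noindent\textbf{Theorem 1.} \textit{In any fusion category of type $G+n'$, one of the following holds.}

\smallskip\noindent\textbf{(i)} \textit{$n'=n-1$, $\delta=n$, the pairing is identically $1$, and $V(\rho)$ is the sum of the nontrivial characters of $G$, each taken once.}

\smallskip\noindent\textbf{(ii)} \textit{$n$ divides $n'$, the pairing is nondegenerate, and $V(\rho)$ is the sum of $n'/n$ copies of the regular representation.}

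\medskip\noindent\textit{Proof.} Apply Lemma 1 to the fusion rules. If $g\notin H$, then $t_g(\alpha_h)\ne1$ for some $h$, and $\alpha_h\rho\cong\rho$ gives $t_g(\rho)=0$. If $0\ne g\in H$, the rule for $\rho^2$ gives $t_g(\rho)^2=n't_g(\rho)+n$, so $t_g(\rho)$ is $\delta$ or $n'-\delta$. But $t_g(\rho)$ is a sum of $n'$ roots of unity and $n'<\delta$, so it is $n'-\delta$. Finally $t_0(\rho)=n'$. The character of $V(\rho)$ is therefore
\begin{equation}\label{char}
\delta\,\mathbf{1}_{\{0\}}+(n'-\delta)\,\mathbf{1}_H\,,
\end{equation}
where $\mathbf{1}_S$ is the indicator function of $S$. By orthogonality, $\phi\in\widehat G$ occurs in $V(\rho)$ with multiplicity
$$m_\phi=\begin{cases}\delta/n&\text{if }\phi|_H\ne1\,,\\ \big(\delta+(n'-\delta)|H|\big)/n&\text{if }\phi|_H=1\,.\end{cases}$$

If $H=0$, every $m_\phi$ equals $n'/n$, which is (ii). If $H\ne0$, some $\phi$ is nontrivial on $H$, so $\delta=kn$ for a positive integer $k$. Then \eqref{delta} reads $k(kn-n')=1$, whence $k=1$, $\delta=n$ and $n'=n-1$. Now $m_1=1-|H|/n$ is an integer, so $H=G$. Thus $m_1=0$ and all other $m_\phi$ equal 1, which is (i).\qquad\textit{QED to Theorem 1}\medskip

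This proves part (a) of the Main Theorem. The two cases overlap only for $n=1$, $n'=0$, and then both hold.

The commutativity of $G$ played no role in deriving \eqref{char}. For an arbitrary finite group, the sum of \eqref{char} over $H$ is an integer, so an irrational $\delta$ forces $H$ to be trivial. Then $g\mapsto\langle*,g\rangle$ embeds $G$ in an abelian group, and \eqref{char} shows that $n$ divides $n'$. This is the result of Nikshych and Ostrik mentioned in the Introduction.

\subsection{The numerical invariants}

Theorem 2 of \cite{EG} also describes certain parameters attached to a C$^*$-category. We now read these statements off from Theorem 1.

Let $\cC$ consist of endomorphisms of an infinite factor $M$. Then $\Hom(\xi,\eta)$ is the space of $T\in M$ with $T\xi(x)=\eta(x)T$ for all $x\in M$, and $1_\xi\otimes T=\xi(T)$, $T\otimes1_\xi=T$. Following Izumi \cite{iz2}, choose $\lambda_g$ unitary and replace $\alpha_g$ by $\Ad(\lambda_g)\,\alpha_g$, so that $\alpha_g\rho=\rho$. If $\alpha_g\alpha_h=\Ad(w)\,\alpha_{g+h}$, then $w$ commutes with $\rho(M)$ and is a scalar. So $\alpha$ is an action of $G$, and \eqref{act} becomes $g.f=\alpha_g(f)$.

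Fix an isometry $S_0\in\Hom(\mathrm{id},\rho^2)$ and put $S_g=\alpha_g(S_0)$. A unitary $U_g\in V(\alpha_g)$ lies in $\End(\rho^2)$, because $\alpha_g\rho=\rho$. It thus acts by left multiplication on $\bbC S_0$ and on $V(\rho)$, and we fix its phase by $U_gS_0=S_0$. Since $U_gU_h\in V(\alpha_{g+h})$, this makes $g\mapsto U_g$ a representation. By definition of the pairing,
\begin{equation}\label{weyl}
\alpha_h(U_g)=\overline{\langle g,h\rangle}\,U_g\,.
\end{equation}
Applying $\alpha_h$ to $U_gS_0=S_0$ gives $U_gS_h=\langle g,h\rangle S_h$, so our pairing is that of \cite{EG}.

We use Frobenius reciprocity in its standard form (see e.g. \cite[Section 3.2]{BEK}): $S_0^*\rho(S_0)=s/\delta$ for a sign $s$, and
$$\cR(T)=\sqrt\delta\,T^*\rho(S_0)\,,\qquad\cL(T)=\sqrt\delta\,\rho(T^*)S_0$$
are antiunitary maps of $V(\rho)$ with $\cR^2=s$. The identities $\alpha_g\rho=\rho$, $\rho\alpha_g=\Ad(U_g)\,\rho$ and $U_g^*S_0=S_0$ give
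\begin{equation}\label{frob}
\cR(\alpha_gT)=\alpha_g(\cR T)\,,\qquad\cL(\alpha_gT)=U_g\,\cL(T)\,.
\end{equation}

Call an orthonormal basis $\{T_x\}_{x\in\cF}$ of $V(\rho)$ \textit{adapted} if there are characters $\widetilde x\in\widehat G$, phases $u_{x,g}$ and an action $x\mapsto gx$ of $G$ on $\cF$ such that
$$\alpha_g(T_x)=\widetilde x(g)\,T_x\,,\qquad U_gT_{gx}=u_{x,g}\,T_x\,.$$
Define $a_{x,y}$ by $\cR(T_x)=\sqrt\delta\sum_ya_{x,y}T_y$. These are the parameters of \cite{EG}, since $\sum_hS_hS_h^*+\sum_xT_xT_x^*=1$ gives
\begin{align*}
U_g&=\sum_h\langle g,h\rangle S_hS_h^*+\sum_xu_{x,g}T_xT_{gx}^*\,,\\
\rho(S_0)&=s\delta^{-1}\sum_hS_h+\sum_{x,y}a_{x,y}T_xT_y\,.
\end{align*}

\medskip\noindent\textbf{Theorem 2.} \textit{Every $C^*$-category of type $G+n'$ has an adapted basis for which the following hold.}

\smallskip\noindent\textbf{(a)} \textit{$n'=n-1$ or $n'\in n\bbZ$.}

\smallskip\noindent\textbf{(b)} \textit{If $n'=n-1$, then $\delta=n$, the pairing is trivial, and $G$ acts trivially on $\cF$. The map $x\mapsto\widetilde x$ identifies $\cF$ with $\widehat G\setminus\{1\}$, and $u_{x,g}=(\sigma x)(g)$ for a permutation $\sigma$ of that set. Moreover $a_{x,y}=a(x)\,\delta_{y,\overline x}/\sqrt\delta$, where $a(x)\in\{1,s\}$ and $a(\overline x)=s\,a(x)$.}

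\smallskip\noindent\textbf{(c)} \textit{If $n'\in n\bbZ$, then the pairing is nondegenerate, each $x\in\cF$ has exactly one $g_x\in G$ with $\widetilde{g_xx}=1$, all $u_{x,g}$ equal $1$, and $a_{x,y}=0$ unless $\widetilde x\widetilde y=1$.}\medskip

The sign $a(x)$ is left out of the statement of \cite[Theorem 2(b)]{EG}, but appears in its proof and in Theorem 3 there. It cannot be removed when $s=-1$.

\medskip\noindent\textit{Proof.} Part (a), and the claims about $\delta$ and the pairing, are in Theorem 1. Let $V_\phi\subset V(\rho)$ be the subspace on which $G$ acts by $\phi\in\widehat G$. By \eqref{weyl} and \eqref{frob},
\begin{equation}\label{move}
U_g^*V_\phi=V_{\phi\langle g,*\rangle}\,,\qquad\cR V_\phi=V_{\overline\phi}\,.
\end{equation}

In case (b), $V_1=0$ and every other $V_x$ is spanned by a unit vector $T_x$. The pairing is trivial, so $U_g$ preserves these lines. Hence the basis is adapted, with $gx=x$, and $\sigma x:=u_{x,*}$ is a character. By \eqref{frob}, $U$ acts on $\cL(T_x)$ by the character $\overline x$. So $U$ also contains each nontrivial character exactly once, and $\sigma$ is a permutation. By \eqref{move}, $\cR(T_x)=a(x)T_{\overline x}$ for a phase $a(x)$, and $\cR^2=s$ gives $a(\overline x)=s\,a(x)$. Replacing $T_x$ by $cT_x$, with $|c|=1$, multiplies $a(x)$ by $\overline c$ if $x\ne\overline x$, and by $\overline c^{\,2}$ if $x=\overline x$. So we can arrange $a(x)=1$ for one $x$ in each set $\{x,\overline x\}$.

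In case (c), take any orthonormal basis $\{T_j\}$ of $V_1$, and put $T_{(h,j)}=U_h^*T_j$. By \eqref{move} and nondegeneracy these form an orthonormal basis of $V(\rho)$. It is adapted, with $\widetilde{(h,j)}=\langle h,*\rangle$, $g(h,j)=(g+h,j)$ and $u_{x,g}=1$. The only choice for $g_{(h,j)}$ is $-h$. The rule for $a_{x,y}$ is the second half of \eqref{move}.\qquad\textit{QED to Theorem 2}

\section{Explicit classification when $n'=n-1$}

\subsection{Generalities}

We need two standard facts about Morita equivalence. By a \textit{group algebra} of $G$ in a fusion category we mean a connected separable algebra $A=\bigoplus_gA_g$, where the $A_g$ are distinct invertible objects forming a group isomorphic to $G$. Equivalently, it is an algebra on this object for which all products $A_gA_h\rightarrow A_{g+h}$ are isomorphisms.

\begin{itemize}
\item[(M1)] If $A$ is a connected separable algebra in a fusion category $\cC$, then the category $\cD={}_A\cC_A$ of $A$-bimodules is a fusion category with the same Frobenius-Perron dimension as $\cC$. The bimodule $B=A\otimes A$ is a connected separable algebra in $\cD$, and ${}_B\cD_B\simeq\cC$. See \cite[Corollary 8.14]{ENO}, \cite[Section 7.12]{EGNO} and \cite{Mu}.

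\item[(M2)] A fusion category whose simple objects are all invertible is equivalent to $\Vect_\Gamma^\omega$, for a finite group $\Gamma$ and a class $\omega\in H^3(\Gamma;\bbC^\times)$. The pair $(\Gamma,\omega)$ is unique up to isomorphism. A subgroup $L$ carries a group algebra iff $\omega|_L=0$. The isomorphism classes of these then form a torsor over $H^2(L;\bbC^\times)$, so there is just one when $L$ is cyclic. See \cite[Sections 2.6 and 9.7]{EGNO}.
\end{itemize}

Let $A$ be a group algebra of the abelian group $G$. Multiplying the right action of $A_g$ on $A$ by $\phi(g)$, for $\phi\in\widehat G$, gives $n$ inequivalent invertible bimodules $A^\phi$, which form a group isomorphic to $\widehat G$. Each occurs once in $A\otimes A$, since $\Hom_\cD(A\otimes A,A^\phi)=\Hom_\cC(1,A)=\bbC$, and together they exhaust it. So $B=\bigoplus_\phi A^\phi$ is a group algebra of $\widehat G$ in $\cD$.

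\subsection{The type $G+n-1$ categories}

\noindent\textbf{Theorem 3.} \textit{A fusion category of type $G+(n-1)$ exists iff $G$ is cyclic and $q=n+1$ is a prime power. Up to equivalence there are then $2,3,2,2$ of them for $q=2,3,4,8$ respectively, and one for every other $q$. One of them is} Mod$(\Aff_1(\bbF_q))$\textit{, and all are $C^*$-categories.}\medskip

Theorem 1 enters in the first step below. The remaining steps follow \cite[Section 7]{EGO}, with a classical argument on sharply 2-transitive groups in place of Frobenius' theorem.

\medskip\noindent\textit{Proof.} Let $\cC$ be of type $G+(n-1)$.

\smallskip\noindent\textit{Step 1: $\rho$ is a bimodule.} The algebra $\rho\otimes\rho^*$ acts on $\rho$ from the left and on $\rho^*\cong\rho$ from the right. Its summands $A_g\cong\alpha_g$ form a subalgebra $A$. The action maps $\ell_g:A_g\rho\rightarrow\rho$ and $r_h:\rho A_h\rightarrow\rho$ are adjoint to the inclusions of summands. They are therefore nonzero, and so are isomorphisms. Associativity of the left action shows that no product $A_gA_h\rightarrow A_{g+h}$ vanishes, so $A$ is a group algebra.

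By Theorem 1 the pairing is trivial, so $G$ fixes $r_h^{-1}\in V(A_h)$. Taking $\lambda_g=\ell_g$ in \eqref{act}, this says that $r_h(\ell_g\otimes1)=\ell_g(1\otimes r_h)$. Thus $\rho$ is an $A$-bimodule.

\smallskip\noindent\textit{Step 2: the bimodules form a group.} Tensoring $\rho$ on both sides with the $A^\phi$ multiplies $\ell_g$ and $r_h$ by arbitrary characters. As $\End(\rho)=\bbC$, this gives $n^2$ inequivalent simple bimodules. Together with the $A^\phi$, we have $n+n^2$ simple objects of $\cD={}_A\cC_A$. By (M1), $\cD$ has Frobenius-Perron dimension $n+\delta^2=n+n^2$. So there are no other simple objects, and all are invertible. Hence $\cD\simeq\Vect_\Gamma^\omega$, where $\Gamma$ consists of the subgroup $L=\{A^\phi\}\cong\widehat G$ and one further double coset of $L$, of size $n^2$.

\smallskip\noindent\textit{Step 3: the group is affine.} Let $\Gamma$ act on the $q=n+1$ points of $\Gamma/L$. The stabiliser $L$ is simply transitive on the other $n$ points, so a non-identity element fixes at most one point. Let $P$ consist of the identity and the elements with no fixed point. Then $|P|=qn-q(n-1)=q$.

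Take $1\ne v\in P$. Its centraliser lies in $P$, because $v$ would preserve the unique fixed point of any element outside $P$ that commutes with it. So its conjugacy class, which lies in $P\setminus\{1\}$, has at least $qn/q=n$ elements. Equality must hold: the centraliser is $P$ and the class is $P\setminus\{1\}$. Therefore $P$ is an abelian normal subgroup, $\Gamma=P\rtimes L$, and $L$ is simply transitive on $P\setminus\{1\}$.

Write $P$ additively, and let $R$ be the subring of $\End(P)$ generated by $L$. It is commutative, so an element of $R$ which kills $v$ kills $Lv$ and is zero. Thus $r\mapsto rv$ is injective on $R$. It already maps $L\cup\{0\}$ onto $P$, so $R=L\cup\{0\}$ is a field with $q$ elements and $P$ is a line over it. Hence $q=p^k$ for a prime $p$, $G\cong L=\bbF_q^\times$ is cyclic, and $\Gamma=\Aff_1(\bbF_q)$.

\smallskip\noindent\textit{Step 4: reduction to cohomology.} Let $N$ be the kernel of the restriction $H^3(\Gamma;\bbC^\times)\rightarrow H^3(L;\bbC^\times)$. For $\omega\in N$, let $B$ be the unique group algebra of $L$ in $\Vect_\Gamma^\omega$, and let $\cC_\omega$ be its category of bimodules. By Subsection 3.1, $\cC$ is equivalent to some $\cC_\omega$.

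Conversely, take any prime power $q$ and any $\omega\in N$. Every simple object of $\cC_\omega$ is a summand of some $B\gamma B$, $\gamma\in\Gamma$. The $\gamma\in L$ give the $n$ invertible objects $B^\psi$, $\psi\in\widehat L$. Each $\gamma\notin L$ occurs exactly once in $B\gamma'B$ for every $\gamma'\notin L$, so these $\gamma$ all give one and the same simple object. By (M1) its dimension is $n$. So $\cC_\omega$ has type $\bbZ_n+(n-1)$.

Choosing $\omega$ and a trivialisation of $\omega|_L$ with values in $\bbT$ makes $B$ a Q-system, so $\cC_\omega$ is unitary. Every unitary fusion category is realised by endomorphisms of a factor \cite[Theorem 2.1]{iz2}. When $\omega=0$, taking the $P$-graded part of a bimodule identifies $\cC_\omega$ with the tensor category of $L$-equivariant $P$-graded spaces. This is Mod$(\widehat P\rtimes L)$, and $\widehat P\rtimes L\cong\Gamma$.

Finally, $\cC_\omega$ contains only one group algebra of $\widehat L$, and by (M1) its category of bimodules is $\Vect_\Gamma^\omega$. So $\cC_\omega\simeq\cC_{\omega'}$ forces $\omega'\in\mathrm{Aut}(\Gamma)\,\omega$.

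\smallskip\noindent\textit{Step 5: the count.} The orders of $P$ and $L$ are coprime, so $N\cong H^3(P;\bbC^\times)^L$. Put $E=\Hom(P,\bbF_p)$. The ring $H^*(P;\bbF_p)$ is $\Lambda E\otimes SE$ for odd $p$, with generators in degrees 1 and 2, and is $SE$ for $p=2$ \cite[Chapter II]{AM}. In both cases its parts of degree $1,2,3$ are isomorphic, as $L$-modules, to
$$E\,,\qquad\Lambda^2E\oplus E\,,\qquad\Lambda^3E\oplus(E\otimes E)\,.$$
(For $p=2$, use semisimplicity of $\bbF_pL$ and the embeddings $e\mapsto e^2$ and $e\otimes f\mapsto e^2f$.) By the K\"unneth formula, $p$ kills $H^i(P;\bbC^\times)$ for $i\ge1$. The $p$th power map of $\bbC^\times$ therefore gives $H^1(P;\bbC^\times)\cong E$ and, for $i=2,3$, exact sequences
$$0\rightarrow H^{i-1}(P;\bbC^\times)\rightarrow H^i(P;\bbF_p)\rightarrow H^i(P;\bbC^\times)\rightarrow0\,.$$
Hence $H^2(P;\bbC^\times)\cong\Lambda^2E$ and $H^3(P;\bbC^\times)\cong\Lambda^3E\oplus S^2E$ as $L$-modules.

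An element $c\in L=\bbF_q^\times$ has eigenvalues $c^{-p^i}$, $0\le i<k$, on $E$. So $\dim_{\bbF_p}N$ is the number of sums
$$p^i+p^j\quad(i\le j<k)\,,\qquad p^i+p^j+p^l\quad(i<j<l<k)$$
which are divisible by $q-1$. A sum of distinct powers is at most $q-1$, with equality only when $p=2$ and all $k$ powers occur. This gives one solution for $q=4$ and one for $q=8$. The sum $2p^i$ is divisible by $q-1$ only for $q=2,3$, with one solution each. Thus $|N|=2,3,2,2$ for $q=2,3,4,8$, and $N=0$ otherwise.

The group $\mathrm{Aut}(\Gamma)$ fixes the nonzero class when $|N|=2$. When $q=3$ it also acts trivially, because every automorphism of $\Gamma=S_3$ is inner. So distinct classes in $N$ give inequivalent categories.\qquad\textit{QED to Theorem 3}

\end{document}
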